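\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\f}{{\cal O}}
\newcommand{\G}{{\cal G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\lon}{\longrightarrow}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Existence of connections on Kodaira moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is found for a Kodaira moduli space to
carry a torsion-free affine connection with totally geodesic alpha subspaces.
The families of hypersurfaces with globally generated normal bundle which
satisfy it are classified. Among curves with globally generated non-special
normal bundle, exactly two series always induce a unique projective structure:
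rational curves in surfaces, and elliptic curves in threefolds with stable
normal bundle.
\end{abstract}

\sloppy

\paragraph{0. Introduction.}
Let $X$ be a compact complex submanifold of a complex manifold $Y$, with normal
bundle $N$. Kodaira \cite{K} showed that, when $H^1(X,N)=0$, the deformations
$X_t$ of $X$ in $Y$ are parametrized by a manifold $M$. The members of the
family which pass through a given point of $Y$ form an {\em alpha subspace} of
$M$. In the twistor constructions of Penrose \cite{P} and Hitchin \cite{H}, $X$
is a rational curve and $M$ has a torsion-free connection for which the alpha
subspaces are totally geodesic. We call such a connection {\em compatible}.

Merkulov \cite[Theorem 1]{M1} constructed a canonical compatible connection for
general $X$ under two assumptions: that the normal bundles $N_t$ are the
restrictions of one vector bundle $E$ on $Y$, and that $H^0$ and $H^1$ of
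$N_t\otimes S^2N_t^*$ vanish. Given $E$, he also obtained local compatible
connections when either $H^1(N_t\otimes S^2N_t^*)$ or $H^1(\End N_t)$ is zero.
Merkulov and Pedersen \cite{MP} treated hypersurfaces with $H^1(X,\f_X)=0$.
Further sufficient conditions, for rigid $X$ with rigid normal bundle, are in
\cite[Proposition 5]{M2}. Gundry \cite{G} developed the construction for
rational curves, allowing torsion, and Kry\'nski \cite{Kr} studied the geometry
attached to rational curves in surfaces. For a curve with globally generated
normal bundle, each of the vanishing conditions just listed forces the genus to
be zero.

Here we look for conditions which are also necessary. Theorem~\ref{main} gives
one for an arbitrary complete family, with no bundle $E$ and no vanishing
assumption. It is the vanishing of a single cohomology class, which in
codimension one is given by the cocycle of \cite{MP}. Merkulov's existence
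theorems follow from it. For globally generated normal bundles,
Theorems~\ref{rel} and~\ref{rigid} identify exactly what must take the place of
$E$ under his cohomological assumptions. Examples show that neither $E$ nor the
vanishing of $H^1$ can simply be deleted.

The criterion is elementary, and most of the paper is spent on deciding when it
holds. A family of hypersurfaces with globally generated normal bundles
satisfies it if and only if it is locally a linear system or is pulled back from
rational curves in a surface (Theorem~\ref{hyp}). For curves we obtain a
sufficient condition on the pair $(X,N)$ alone, which has examples in every
genus, and we prove that it is optimal for general $N$, for rational $X$, and in
codimension at most two (Theorem~\ref{curves}). We do not settle its optimality
for special bundles of rank at least three in positive genus. For a {\em unique}
induced projective structure no case is left open (Theorem~\ref{unique}). Besides
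Hitchin's rational curves in surfaces there is exactly one more series, elliptic
curves in threefolds with stable normal bundle. It gives non-flat projective
structures in every odd dimension $\geq3$.

\paragraph{1. Complete families and alpha subspaces.}
All objects are holomorphic unless stated otherwise, and connections on $M$ are
torsion-free. Let $F\subset Y\times M$ be an analytic family of compact connected
submanifolds $X_t$ of codimension $p\geq 1$ over a connected manifold $M$ of
dimension $m$, with projections
$$
Y\stackrel{\mu}{\longleftarrow}F\stackrel{\nu}{\lon}M .
$$
In sections 1--4, $N$ is the normal bundle of $F$; its restriction to $X_t$ is
$N_t$. Put $V=\nu^*TM$ and let $e:V\to N$ be the natural map. We always assume
that the family is {\em complete}: $e$ induces isomorphisms
$T_tM\to H^0(X_t,N_t)$, and hence $TM=\nu_*N$. Kodaira's theorem says that a
submanifold with $H^1(X,N_X)=0$ is a member $X_{t_0}$ of a complete family, which
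contains all its small deformations.

A {\em local equation} of $F$ is a submersion $f$ from an open subset of
$Y\times M$ to $\C^p$ whose zero set is $F$. Its differential trivializes $N$,
and then $e(\partial_a)=\partial_af$, where $\partial_a=\partial/\partial t^a$.
For fixed $y$ the equations $f(y,\cdot)=0$ define the analytic subspace
$\nu\mu^{-1}(y)$ of $M$. Its non-singular part is the alpha subspace $\alpha_y$,
so that $T_t\alpha_y=\ker e_{(y,t)}$. If the $N_t$ are globally generated, then
$e$ is surjective, $\mu$ is a submersion, there are no singular points, and
$K=\ker e$ is the tangent bundle along the fibres of $\mu$.

We shall use a standard consequence of Grauert's theorems. If $B$ is a vector
bundle on $F$ and $H^i(X_{t_0},B)=0$, then $R^i\nu_*B=0$ near $t_0$, and
$H^i(\nu^{-1}U,B)=0$ for all small Stein neighbourhoods $U$ of $t_0$.

\paragraph{2. The obstruction class.}
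Let $\G\subset N\otimes S^2V^*$ be the sheaf of those symmetric $N$-valued forms
which vanish on $T_t\alpha_y\times T_t\alpha_y$ whenever $t\in\alpha_y$. There
are morphisms
$$
\begin{array}{ll}
\sigma:\End N\otimes V^*\to\G, & \sigma(\theta)(u,v)=\theta(u)e(v)+\theta(v)e(u),\\[1mm]
\iota:N\otimes S^2N^*\to\G, & \iota(b)(u,v)=b(e(u),e(v)),
\end{array}
$$
and $\iota$ factors through $\sigma$. When $e$ is surjective, $\G$ is the kernel
of $N\otimes S^2V^*\to N\otimes S^2K^*$, and a local splitting $V=K\oplus N$
shows that the sequences
\begin{gather}
0\lon N\otimes\Lambda^2N^*\lon\End N\otimes V^*\stackrel{\sigma}{\lon}\G\lon0,
\label{s1}\\
0\lon N\otimes S^2N^*\stackrel{\iota}{\lon}\G\stackrel{\rho}{\lon}
\End N\otimes K^*\lon0 \label{s2}
\end{gather}
are exact, where $\rho(B)(u)e(v)=B(u,v)$ for $u\in K$. In this case $\G$ is a
vector bundle. Its restriction to $X_t$ depends only on $N_t$, and we denote it
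by $G(N_t)$.

As in \cite{M1}, let $T^{[2]}M$ be the bundle of differential operators of order
at most two without constant term. A connection $\nabla$ is the same as a
retraction $\gamma:T^{[2]}M\to TM$, with
$\gamma(\partial_a\partial_b)=\Gamma^c_{ab}\partial_c$. Each local equation $f$
gives a map
$$
h_f:\nu^*T^{[2]}M\lon N,\qquad P\mapsto Pf,
$$
which extends $e$. Two local equations are related by $f_i=g_{ij}f_j$, with
$g_{ij}$ an invertible matrix. On $F$ we have
$$
\partial_a\partial_bf_i=g_{ij}\,\partial_a\partial_bf_j
+\partial_ag_{ij}\,\partial_bf_j+\partial_bg_{ij}\,\partial_af_j ,
$$
that is,
\begin{equation}\label{coc}
h_{f_i}-h_{f_j}=\sigma(\theta_{ij}),\qquad
\theta_{ij}=\partial_ag_{ij}\,g_{ij}^{-1}\,dt^a .
\end{equation}
Thus the maps $h_f+B$, $B\in\G$, form a principal homogeneous sheaf $\cal A$ for
$\G$, independent of all choices. Let $\omega\in H^1(F,\G)$ be its class.

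\begin{theorem}\label{main}
For any complete family, $M$ carries a compatible connection if and only if
$\omega=0$. The compatible connections correspond bijectively to the global
sections of $\cal A$, and so form an affine space over $H^0(F,\G)$ when they
exist.
\end{theorem}
{\em Proof}. Since $\nu_*N=TM$, every global map $h:\nu^*T^{[2]}M\to N$ extending
$e$ equals $e\circ\gamma$ for a unique retraction $\gamma$. Let $\nabla$ be the
corresponding connection. Then $h_f-h$ is the Hessian
$\nabla df=(\partial_a\partial_b-\Gamma_{ab}^c\partial_c)f$, taken along $M$.
For vector fields $u,v$ tangent to $\alpha_y$,
$$
(\nabla df)(u,v)=u(vf)-(\nabla_uv)f=-e(\nabla_uv).
$$
Hence all $\alpha_y$ are totally geodesic exactly when $h_f-h\in\G$ for every
$f$, which says that $h$ is a section of $\cal A$. $\Box$
\vspace{2 mm}

The forms $\sigma({\rm id}\otimes\xi)$, $\xi\in\Omega^1M$, are the projective
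changes of a connection. In particular $h^0(G(N_t))\geq m$.

\begin{corollary}\label{kod}
If $N_{t_0}$ is globally generated and $H^1(X_{t_0},G(N_{t_0}))=0$, then a
neighbourhood of $t_0$ carries a compatible connection. If also
$h^0(G(N_{t_0}))=m$, its projective class is the only compatible projective
structure near $t_0$.
\end{corollary}
{\em Proof}. The first assumption gives $H^1(\nu^{-1}U,\G)=0$ for small Stein
$U$. By semicontinuity the second gives $\nu_*\G=\Omega^1M$ near $t_0$. $\Box$
\vspace{2 mm}

Let us recover the results of \cite{M1}. Given $E$ with $\mu^*E=N$, take as local
equations local sections $f_i$ of the pull-back of $E$ to $Y\times M$, vanishing
on $F$, whose derivatives give this identification. The differences $f_i-f_j$
vanish to second order, so their Hessians define a class in
$H^1(F,N\otimes S^2N^*)$ which $\iota$ maps to $\omega$. If $H^0$ and $H^1$ of
$N_t\otimes S^2N_t^*$ vanish, the cocycle splits uniquely and we get a canonical
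connection. As $\iota$ factors through $\sigma$, the vanishing of either
$H^1(N_t\otimes S^2N_t^*)$ or $H^1(\End N_t)$ gives local connections. No global
generation is needed here.

For these connections $\nabla df$ lies in the image of $\sigma$. Along a
geodesic, $f(y,\cdot)$ therefore satisfies a homogeneous linear equation of
second order. So $\nu\mu^{-1}(y)$ contains the exponential image of its Zariski
tangent space at each point, and is non-singular. Thus it does not matter for
these results whether it is given its natural or its reduced structure.

\paragraph{3. What replaces the bundle on $Y$.}
In this section the $N_t$ are globally generated. A compatible connection induces
a connection on the normal bundle of each alpha subspace. Together these form a
connection $D^\nabla:N\to N\otimes K^*$ along the fibres of $\mu$, given by
$D^\nabla_ue(v)=e(\nabla_uv)$. An isomorphism $N=\mu^*E$ also gives a connection
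along the fibres, which is flat.

\begin{theorem}\label{rel}
Suppose that $H^0(X_t,N_t\otimes S^2N_t^*)=H^1(X_t,N_t\otimes S^2N_t^*)=0$ for
all $t$. Then $\nabla\mapsto D^\nabla$ is a bijection from the compatible
connections on $M$ to the connections on $N$ along the fibres of $\mu$, flat or
not.
\end{theorem}
{\em Proof}. For a local section $h=h_f+B$ of $\cal A$ put $D^h=d^f+\rho(B)$,
where $d^f$ is the trivial connection along the fibres in the trivialization
$df$. For $u\in K$ and a vector field $v$ on $M$ we have
$D^h_ue(v)=h(u\circ v)$. Hence $D^h$ depends only on $h$, and equals $D^\nabla$
when $h=e\circ\gamma$. By (\ref{s2}), the local sections $h$ with a prescribed
$D^h$ form a principal homogeneous sheaf for $N\otimes S^2N^*$. By the Leray
spectral sequence $H^0$ and $H^1$ of this bundle on $F$ vanish, so there is
exactly one global $h$. $\Box$

\begin{theorem}\label{rigid}
If $M$ carries a compatible connection, then $N$ extends to a vector bundle on
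the first infinitesimal neighbourhood of $F$ in $Y\times M$. The converse holds
if $M$ is Stein and $H^1(X_t,\End N_t)=0$ for all $t$. In particular, the
conditions
$$
H^1(X_{t_0},\End N_{t_0})=H^2(X_{t_0},N_{t_0}\otimes\Lambda^2N_{t_0}^*)=0
$$
give a compatible connection near $t_0$.
\end{theorem}
{\em Proof}. Choose the $g_{ij}$ with $g_{ji}=g_{ij}^{-1}$. They lift the
transition functions of $N$, so the obstruction to extending $N$ is the class
$c\in H^2(F,\End N\otimes N^*)$ of the first-order part of
$c_{ijk}=g_{ij}g_{jk}g_{ki}-1$. (This is the class studied by Arinkin and
C\u{a}ld\u{a}raru \cite{AC}.) Since $c_{ijk}f_i=0$, the cocycle takes values in
the direct summand $N\otimes\Lambda^2N^*$. Differentiating along $M$ shows that
the coboundary of $\{\theta_{ij}\}$ is its image in $\End N\otimes V^*$. By
(\ref{coc}), the connecting map of (\ref{s1}) sends $\omega$ to $c$. This map is
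injective when $H^1(F,\End N\otimes V^*)=0$, and all the assertions follow from
Theorem~\ref{main}. $\Box$

\paragraph{4. Hypersurfaces.}
If $p=1$ and the $N_t$ are globally generated, then $\G\simeq V^*$ by (\ref{s1}).
So there is at most one compatible projective structure, and it exists when
$H^1(X_t,\f_{X_t})=0$, as proved in \cite{MP}. We now find all cases in which it
exists.

\begin{theorem}\label{hyp}
Consider a complete family of hypersurfaces with globally generated normal
bundles. A neighbourhood of $t_0$ carries a compatible connection if and only if
there is a map $\varphi$ from a neighbourhood of $X_{t_0}$ to a manifold $S$ such
that $X_t=\varphi^*C_t$ for $t$ near $t_0$, where either
\begin{itemize}
\item[(a)] $S=\PP^m$ and $\{C_t\}$ is a complete family of hyperplanes, or
\item[(b)] $S$ is a surface and $\{C_t\}$ is a complete family of rational curves
with normal bundle $\f(m-1)$.
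\end{itemize}
In case (a) the projective structure is flat. In particular, it is flat unless
the sections of $N_t$ map $X_t$ onto a rational normal curve.
\end{theorem}

The proof uses the following classical facts about an irreducible non-degenerate
variety $Z\subset\PP^n$, $n\geq2$ (see \cite{ACGH,Z}). If $\dim Z\geq2$, a general
hyperplane section is irreducible and spans the hyperplane. If $Z$ is a curve,
then $\deg Z\geq n$, with equality only for the rational normal curve, and any
$n$ points of a general hyperplane section are independent. If $Z$ has
codimension $k$, it lies on at most $\binom{k+1}{2}$ independent quadrics, with
equality only if $\deg Z=k+1$. Castelnuovo's theory plays a similar part in web
geometry; for compatible projective connections of finite webs see \cite{Pi}.

We also need a remark on leaf spaces. Let $\cal H$ be a foliation of a complex
manifold and $Z$ a compact submanifold with $TZ\cap{\cal H}=0$. Then a
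neighbourhood of $Z$ has a submersion $\lambda$ onto a complex manifold which
embeds $Z$ and satisfies $\ker d\lambda={\cal H}$. Indeed, choose a real
submanifold $\Sigma\supset Z$ complementary to $\cal H$. Exponentiation along the
leaves gives a tubular neighbourhood with projection $\lambda$ onto $\Sigma$, and
local first integrals of $\cal H$ are holomorphic charts on $\Sigma$.
\vspace{2 mm}

{\em Proof of Theorem \ref{hyp}}. In cases (a) and (b) the alpha subspaces are
alpha subspaces of the family $\{C_t\}$. They are totally geodesic for the flat
structure in case (a), and for the structure given by Corollary~\ref{kod} in case
(b).

Conversely, shrink $M$ so that it has a compatible connection, with curvature $R$
and projective Weyl tensor $W$. Define $\kappa:F\to\PP(T^*M)$ by sending $(y,t)$
to the conormal of $\alpha_y$ at $t$. On $X_t$ this is the map given by the
sections of $N_t$, so $Z_t=\kappa(X_t)$ is irreducible and non-degenerate.

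{\em Step 1. If $m\geq3$ and $Z_t$ is not a rational normal curve, then $W=0$ at
$t$.} For $0\neq v\in T_tM$ let $J_v$ be the endomorphism $u\mapsto R(u,v)v$ of
$T_tM/\C v$. Let $[\xi]\in Z_t$ with $\xi(v)=0$. Since $\ker\xi$ is tangent to a
totally geodesic hypersurface, $J_v$ preserves $\ker\xi/\C v$. So $\xi$ is an
eigenvector of the transpose of $J_v$, acting on the $(m-1)$-dimensional space
$v^\perp$.

Take $v$ general. If $\dim Z_t\geq2$, the irreducible set
$Z_t\cap\PP(v^\perp)$ lies in a single eigenspace and spans $v^\perp$. If $Z_t$
is a curve, it has degree at least $m$, and we obtain $m$ eigenvectors any $m-1$
of which are independent. In both cases $J_v$ is a scalar. By continuity
\begin{equation}\label{plane}
R(u,v)v\in\C u+\C v\qquad\mbox{for all }u,v .
\end{equation}
It is classical that this implies $W=0$; we recall why. The tensor $R-W$
satisfies (\ref{plane}), hence so does $W$. As $W$ is totally trace-free, the
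scalar by which $W(\cdot,v)v$ acts on $T_tM/\C v$ is zero. Thus
$W(u,v)v=\beta(u,v)v$ with $\beta$ bilinear. Taking the divergence in $v$ gives
$(m+1)\beta=0$. So $W$ is totally skew in its three arguments, and vanishes by
the Bianchi identity.

{\em Step 2. A flat structure gives (a).} Identify a neighbourhood of $t_0$ with
an open subset of a projective space, geodesics being lines. Let $\psi(y,t)$ be
the hyperplane tangent to $\alpha_y$ at $t$, regarded as a point of the dual
space $S=\PP^m$, and let $C_t\subset S$ consist of the hyperplanes through $t$.
Then $\psi$ is locally constant along the fibres of $\mu$, and
$\psi(X_t)\subset C_t$.

Since $\mu$ is a submersion, near each point $(x,t_0)$ we can write
$\psi=\varphi\circ\mu$ for a unique germ $\varphi$ at $x$. These germs define a
map on a neighbourhood of $X_{t_0}$. The inverse image under
$\varphi\times{\rm id}$ of the family $\{C_t\}$ is a non-singular hypersurface,
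because its equation has non-zero differential along $M$. It contains $F$, and
therefore coincides with $F$ near $X_{t_0}\times\{t_0\}$.

{\em Step 3. A non-flat structure gives (b).} Now $m\geq2$. We claim that every
$Z_t$ is a rational normal curve. For $m=2$ we have $Z_t=\PP^1$. For $m\geq3$,
Weyl's flatness criterion gives $W\not\equiv0$, so by Step 1 the claim holds for
a dense set of $t$. By semicontinuity every $Z_t$ lies on at least
$\binom{m-1}{2}$ independent quadrics, and the bound quoted above proves the
claim. These quadrics then form a vector bundle on $M$, so
${\cal Z}=\bigcup Z_t$ is a $\PP^1$-bundle over $M$.

Let ${\cal H}_{[\xi]}$ be the horizontal lift of $\ker\xi$ to $\PP(T^*M)$. The
conormal line of a totally geodesic hypersurface is parallel along it. Hence
$\kappa$ maps each fibre of $\mu$ to an integral manifold of $\cal H$ of dimension
$m-1$. As $\kappa(F)={\cal Z}$, the distribution $\cal H$ is tangent to $\cal Z$
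and integrable there. Let $\lambda$ be the projection to its leaf space $S$ near
$Z_{t_0}$. This is a surface, and $C_t=\lambda(Z_t)$ is an embedded rational curve
whose normal bundle has fibre $T_tM/\ker\xi$ at $[\xi]$. That bundle is
$\f_{Z_t}(1)\simeq\f_{\PP^1}(m-1)$, with space of sections $T_tM$, so the family
$\{C_t\}$ is complete. Finally apply the second paragraph of Step 2 to
$\psi=\lambda\circ\kappa$. $\Box$
\vspace{2 mm}

The bundle $E$ cannot simply be omitted from Merkulov's theorem. Let $Y$ be the
product of an elliptic curve and $\PP^2$, and let $X$ be a smooth very ample
divisor. Then $H^1(X,N_X)=0$, since $H^1(Y,\f(X))=H^2(Y,\f)=0$. By Kodaira
vanishing, $H^0$ and $H^1$ of $N_t\otimes S^2N_t^*=N_t^*$ are zero. However,
$\partial_ag_{ij}/g_{ij}=\partial_af_i/f_i-\partial_af_j/f_j$, so the restriction
of $\omega$ to $X$ is, up to sign, the composite
$$
H^0(X,N_X)\lon H^1(Y,\f_Y)\lon H^1(X,\f_X).
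$$
The first map is onto $\C$ and the second is injective. Thus there is no
compatible connection near $t_0$.

\paragraph{5. The obstruction space of a curve.}
From now on $X$ is a compact curve of genus $g$ with canonical bundle $\Omega$,
and $N$ is a globally generated bundle of rank $p$ on $X$ with $H^1(X,N)=0$. We
write $V=H^0(X,N)$, $m=\dim V\geq p$ and $K=\ker(V\otimes\f\to N)$. Bundles of
given rank and degree on $X$ form an irreducible family, so we may speak of a
general one. It is again globally generated and non-special.

For $\Phi=\sum a_k\otimes v_k\in H^0(\Omega\otimes\End N)\otimes V$ define
$$
\bar\Phi:N\lon\Omega\otimes N\otimes N,\qquad n\mapsto\sum a_k(n)\otimes v_k .
$$
Let $Q(N)$ be the space of $\Phi$ for which $\bar\Phi$ takes values in
$\Omega\otimes S^2N$, and let $Q_0(N)=H^0(\Omega\otimes\End N\otimes K)$ be the
subspace on which $\bar\Phi=0$. By (\ref{s1}) and Serre duality,
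$$
H^1(X,G(N))^*=Q(N).
$$
Up to a non-zero constant, the transpose of
$\iota:H^1(N\otimes S^2N^*)\to H^1(G(N))$ is $\Phi\mapsto\bar\Phi$.

Put $r=p^2(g-1)-\binom p2+1$. Since $\deg N=m+p(g-1)$, the Riemann--Roch theorem
applied to (\ref{s1}) gives
\begin{equation}\label{rr}
\dim Q(N)\;\geq\; m-\chi(G(N))=rm-p^2(p-1)(g-1),
\end{equation}
with equality on the left exactly when $h^0(G(N))=m$.

\begin{lemma}\label{dio}
$\chi(G(N))=m$ if and only if $(g,p)=(0,1)$ or $(1,2)$.
\end{lemma}
{\em Proof}. For $g=0$ the right side of (\ref{rr}) is zero if $p=1$, and is
negative if $p\geq2$ because $m\geq p$. For $g=1$ it is $(1-\binom p2)m$.

Let $g\geq2$, so that $2r\geq p^2+p+2$ and $2r\equiv p+2\pmod{p^2}$. With
$j=m-p+1\geq1$, the equation $\chi(G(N))=m$ becomes $2rj=(p^2-1)(p-2)$. This
forces $p\geq3$ and $j\leq p-3$. Reducing modulo $p^2$, we find that $p^2$ divides
$j(p+2)+p-2$. But this number lies between $1$ and $p^2-8$. $\Box$

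\begin{lemma}\label{gen}
If $N$ is general and $Q(N)\neq0$, then $Q(N)\neq Q_0(N)$.
\end{lemma}
{\em Proof}. The space $Q_0$ is the kernel of a multiplication map, and its
dimension is upper semicontinuous among all non-special bundles, globally
generated or not. So we may bound it using $N'=L_1\oplus\dots\oplus L_p$, where
the $L_i$ are general line bundles of total degree $\deg N$ whose degrees differ
by at most one. Recall that a general line bundle of degree $d$ has
$h^0=\max(d-g+1,0)$, and is globally generated if $d\geq g+1$.

If $m\leq2p$, the degrees are $g$ or $g+1$. The kernel of evaluation for $N'$ is
the sum of the $L_l^{-1}$ with $\deg L_l=g+1$. Each bundle
$\Omega\otimes L_i^{-1}L_jL_l^{-1}$ is general of degree at most $g-2$, so
$Q_0(N')=0$.

Let $m>2p$ and fix $x\in X$. Write $K_L$ for the kernel of evaluation for $L$.
For general $L$ of degree at least $g+2$ there is the familiar sequence
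(cf.\ \cite{L})
$$
0\lon K_{L(-x)}\lon K_L\lon\f(-x)\lon0 .
$$
Thus $\bigoplus K_{L_l}$ has a filtration whose quotients are $m-2p$ copies of
$\f(-x)$ and $p$ bundles $L_l^{-1}(n_lx)$ of degree $-g-1$. As before, the latter
contribute no sections. Hence
$$
\dim Q_0(N')\leq(m-2p)\,h^0(\Omega(-x)\otimes\End N').
$$
The right side is zero for $g\leq1$. For $g\geq2$, each diagonal summand of
$\End N'$ contributes $g-1$ sections, and each pair
$L_i^{-1}L_j\oplus L_j^{-1}L_i$ with $i<j$ contributes at most $2g-3$. The total
is at most $p(g-1)+\binom p2(2g-3)=r-1$. On the other hand, (\ref{rr}) can be
written
$$
\dim Q(N)\geq(m-2p)r+p^2\big((p+1)(g-1)-(p-1)\big)+2p>(m-2p)r .
$$
So in every case either $Q_0(N)=0$ or $\dim Q_0(N)<\dim Q(N)$. $\Box$

\paragraph{6. Curves in fibred manifolds.}
To show that an obstruction really occurs, we construct $Y$ as a fibration over
$X$. Cover $X$ by a coordinate disc $U_0$ and the complement $U_1$ of a smaller
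closed disc, meeting in an annulus with coordinate $z$. Glue neighbourhoods of the
zero sections of $U_i\times\C^p$ by a map
$$
w_1=\Psi(z,w_0),\qquad\Psi(z,0)=0,\quad\det\Psi_w(z,0)\neq0 .
$$
After shrinking, this gives a manifold $Y\supset X$. Suppose that the normal
bundle of $X$, which has transition matrix $\Psi_w(z,0)$, is $N$. The members of
the Kodaira family are graphs $w_i=\phi_i(z,t)$ with $\phi_1=\Psi(z,\phi_0)$. Take
$f_i=w_i-\phi_i$ and differentiate twice in $t$, as in \cite{MP,G}:
$$
\partial_a\partial_b\phi_1=\Psi_w\,\partial_a\partial_b\phi_0
+\Psi_{ww}(\partial_a\phi_0,\partial_b\phi_0).
$$
Therefore, up to a sign fixed by the ordering of the cover,
\begin{equation}\label{hess}
\omega|_{X_t}=\iota\big[\Psi_{ww}|_{X_t}\big]\in H^1(X,G(N_t)).
\end{equation}

\begin{lemma}\label{bad}
Suppose that $Q(N')\neq Q_0(N')$ either for $N'=N$, or for a general bundle $N'$
of the same rank and degree. Then $X$ is a section, with normal bundle $N$, of a
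fibration $Y\to X$ such that no neighbourhood of $t_0$ carries a compatible
connection.
\end{lemma}
{\em Proof}. If $Q(N)\neq Q_0(N)$, there is a section $b$ of $N\otimes S^2N^*$ on
the annulus with $\iota[b]\neq0$. Let $A(z)$ be a transition matrix of $N$ and
take $\Psi=A(z)w+b(z)(w,w)$. Then $\omega|_X\neq0$ by (\ref{hess}). This also
covers $p=1$, since then $Q=H^0(\Omega)\otimes V$ and a non-zero decomposable
element is never in $Q_0$.

In the remaining case $p\geq2$. Choose a family $N_\tau$ over a small disc
$\Delta$, with $N_0=N$ and $Q(N_\tau)\neq Q_0(N_\tau)$ for $\tau\neq0$. The direct
image of $\Omega\otimes G(N_\tau)^*$ on $\Delta$ is coherent and commutes with
base change outside a discrete set. So there is a holomorphic family
$\Phi_\tau\in Q(N_\tau)$ with $\bar\Phi_\tau\not\equiv0$.

A general section $v$ of $N$ has no zeros, and extends to sections $v_\tau$ of
$N_\tau$ because $H^1(N)=0$. A non-zero element of $S^2N_x$ has at most two linear
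factors up to scale. Applying this to the leading coefficient of $\bar\Phi_\tau$
in $\tau$, we see that for general $v$ the image of $\bar\Phi_\tau$ in
$\Omega\otimes N_\tau^*\otimes S^2(N_\tau/v_\tau)$ is not identically zero.

The manifolds $U_i\times\Delta$ are Stein and have the homotopy type of graphs. By
the Oka--Grauert principle we can trivialize the family over them, with $v_\tau$
as first basis vector. The transition matrix $A(z,\tau)$ then fixes the first
basis vector. Write the fibre coordinate as $w=(\tau,q)\in\C\times\C^{p-1}$. For a
$\C^p$-valued quadratic form $b(z)$ in $q$, let $Y^b$ be defined by
$$
\Psi^b(z,\tau,q)=(\tau,0)+A(z,\tau)(0,q)+b(z)(q,q).
$$
This manifold contains the curves $w=(\tau,0)$, with normal bundles $N_\tau$. For
small $\tau$ they belong to the Kodaira family of $X$. Let $\omega^b_\tau$ be the
restrictions of the obstruction class to these curves. By (\ref{hess}),
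$$
\langle\omega^b_\tau-\omega^0_\tau,\Phi_\tau\rangle
={\rm const}\cdot\oint\langle b,\bar\Phi_\tau\rangle ,
$$
with a non-zero constant. Take $b$ with a single non-zero component, equal to
$z^n$. The integral is then a Laurent coefficient of a component of
$\bar\Phi_\tau$ modulo $v_\tau$. For a suitable choice it is a holomorphic
function of $\tau$ which is not identically zero. Hence for at least one of $Y^0$
and $Y^b$ the obstruction is non-zero along a sequence $\tau\to0$. $\Box$
\vspace{2 mm}

In these examples the vertical tangent bundle is a bundle $E$ of the kind required
in \cite{M1}. Taking $p=1$ and $g\geq1$ shows that the vanishing of
$H^1(N_t\otimes S^2N_t^*)$ cannot simply be omitted from Merkulov's theorem either.

\begin{theorem}\label{curves}
Let $N$ be a globally generated bundle of rank $p$ on a curve $X$ of genus $g$,
with $H^1(X,N)=0$. Consider the conditions
\begin{itemize}
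\item[(A)] $H^1(X,G(N))=0$;
\item[(B)] for every embedding $X\hookrightarrow Y$ with normal bundle $N$, the
Kodaira moduli space carries a compatible connection near $t_0$.
\end{itemize}
Then (A) implies (B). They are equivalent if $h^1(G(N))$ has the generic value for
bundles of this rank and degree, if $g=0$, or if $p\leq2$. Moreover:
\begin{itemize}
\item[(i)] for $g=0$, (A) holds if and only if the degrees of the summands of $N$
differ by at most one;
\item[(ii)] for $g=1$, (A) holds for every stable $N$ of rank $p\geq2$;
\item[(iii)] for $g\geq1$ and $p\leq2$, (A) holds in no other case.
\end{itemize}
\end{theorem}
{\em Proof}. Corollary~\ref{kod} shows that (A) implies (B). If $h^1(G(N'))\neq0$
for general $N'$, then (B) fails by Lemmas~\ref{gen} and~\ref{bad}. This proves the
equivalence when $h^1(G(N))$ has the generic value.

Let $g=0$. If the degrees differ by at most one, then $H^0(\Omega\otimes\End N)=0$,
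so $Q(N)=0$. Otherwise $N$ has summands $\f(k)$ and $\f(l)$ with $l\geq k+2$.
Choose non-zero $a:\f(k)\to\Omega\otimes\f(l)$ and $v\in H^0(\f(l))$. Then
$a\otimes v\in Q\setminus Q_0$, so both (A) and (B) fail.

Let $g=1$, so that $\Omega$ is trivial. If $N$ is stable, every $\Phi$ has the form
${\rm id}\otimes v$. It lies in $Q(N)$ only if $n\wedge v=0$ for all $n$, which for
$p\geq2$ means $v=0$. This proves (ii). If $p=2$ and $N$ is not stable, then $N$ is
not simple \cite{At}, so it has an endomorphism $a$ of generic rank one. Choose
$v\in V$ with $a(v)\neq0$. Then $a\otimes a(v)\in Q\setminus Q_0$, and both
conditions fail.

In the remaining cases of (iii) the right side of (\ref{rr}) is positive: it equals
$gm$ for $p=1$ and $4(g-1)(m-1)$ for $p=2$. So $h^1(G(N'))\neq0$ for all $N'$, and
both conditions fail again. $\Box$
\vspace{2 mm}

The sufficiency in (i) is essentially contained in \cite{M1,G}.

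\begin{theorem}\label{unique}
Let $X$ and $N$ be as in Theorem~\ref{curves}. Every embedding of $X$ with normal
bundle $N$ induces exactly one compatible projective structure near $t_0$ if and
only if either $g=0$ and $p=1$, or $g=1$, $p=2$ and $N$ is stable.
\end{theorem}
{\em Proof}. In these two cases $H^1(G(N))=0$ by Theorem~\ref{curves}, and
$h^0(G(N))=m$ by Lemma~\ref{dio}. So Corollary~\ref{kod} applies.

Conversely, first take for $Y$ the total space of $N$. Then $F=X\times V$ and $\G$
is the pull-back of $G(N)$. By Theorem~\ref{main}, uniqueness forces
$h^0(G(N))=m$. If $H^1(G(N))\neq0$, then $\chi(G(N))<m$. By (\ref{rr}),
$Q(N')\neq0$ for general $N'$, and Lemmas~\ref{gen} and~\ref{bad} give an embedding
with no compatible connection. Hence $H^1(G(N))=0$ and $\chi(G(N))=m$. Now apply
Lemma~\ref{dio} and Theorem~\ref{curves}(iii). $\Box$

\paragraph{7. Curves of positive genus.}
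The stable bundles of rank two on an elliptic curve are the indecomposable bundles
of odd degree \cite{At}. In degree $m\geq3$ they are globally generated, with
$h^1=0$ and $h^0=m$. For them $h^1(N\otimes S^2N^*)=3m$ and $h^1(\End N)=1$, so none
of the earlier criteria applies. Nevertheless Merkulov's conclusion holds, and it
needs only the determinant of $E$.

\begin{corollary}
The moduli space of a complete family of elliptic curves in a threefold $Y$, with
stable normal bundles of degree at least $3$, has a unique compatible projective
structure. A line bundle $L$ on $Y$ together with an isomorphism
$\mu^*L\simeq\det N_F$, where $N_F$ is the normal bundle of $F$, determines a
canonical connection in this projective class.
\end{corollary}
{\em Proof}. The local structures of Theorem~\ref{unique} glue by uniqueness. On
each curve $H^1(K^*)=H^0(K)^*=0$, so $h^0(K^*)=m$. Since $H^0(N^*)=0$, the map
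$V^*\to H^0(K^*)$ is an isomorphism. Thus any two connections on $\det N_F$ along
the fibres of $\mu$ differ by a unique 1-form on $M$. The projective change of
$\nabla$ by a 1-form $\xi$ changes $\det D^\nabla$ by $2\xi$. So there is exactly
one $\nabla$ for which $\det D^\nabla$ is the connection defined by $\mu^*L$.
$\Box$
\vspace{2 mm}

{\em Examples}. 1. Let $H$ be a Lie group whose Lie algebra $\mathfrak h$ has a
basis $u_0,u_1,u_2$ with $[u_0,u_1]=u_1$ and $u_2$ central. Give $H$ the connection
$\nabla_uv=\frac12[u,v]$ on left-invariant fields. Its geodesics are the curves
$h\exp(\tau u)$. For a smooth cubic $X\subset\PP(\mathfrak h)$, the curves
$(h\exp(\tau u),[u])$ foliate $H\times X$. (This is a conic connection in the sense
of \cite{Hw,CN}.) Let $Y$ be the leaf space near $\{1\}\times X$.

The threefold $Y$ contains $X$ with normal bundle
$N=(\mathfrak h\otimes\f)/\f(-1)$, of degree 3. The map
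$H^1(\f(-1))\to\mathfrak h\otimes H^1(\f)$ is dual to the isomorphism
$\mathfrak h^*\to H^0(\f(1))$. Hence $H^0(N)=\mathfrak h$ and $H^1(N)=0$, so $H$ is
locally the Kodaira moduli space. Every quotient line bundle of $N$ is globally
generated and non-special, hence of degree at least 2, so $N$ is stable. The alpha
subspaces are geodesics, and the induced projective structure is that of $\nabla$.
It is not flat, because $R(u_1+u_2,u_0)u_0=-\frac14u_1$ violates (\ref{plane}).

2. Let $X\subset Y'$ be an elliptic curve in a threefold, with stable normal bundle
$N$ of degree $m\geq3$ and non-flat moduli space $M'$. Take coordinates $(z,w)$ at
$x\in X$ with $X=\{w=0\}$. Remove the part of this chart over a small disc, and glue
in a chart $(z,\hat w)$ by $\hat w=zw$ over an annulus. We obtain a threefold
$Y\supset X$ with stable normal bundle $N(x)$ of degree $m+2$.

The map $Y'\to Y$, $(z,w)\mapsto(z,zw)$, identifies $M'$ with $\alpha_x\subset M$.
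For $y$ away from $z=0$ it identifies the alpha subspace of $y$ in $M'$ with
$\alpha_x\cap\alpha_y$. So the totally geodesic submanifold $\alpha_x$ inherits the
projective structure of $M'$, and $M$ is not flat. Starting from Example 1, we get
non-flat structures in every odd dimension $m\geq3$.

3. Condition (A) has examples in every genus $g\geq2$. Let $X$ be a general curve
and $p\geq4g$. Take a general line bundle $L$ of degree $pg+1$ and a general subspace
$U\subset H^0(L)$ of dimension $p+1$, and put $N=(U^*\otimes\f)/L^{-1}$.

The map $U\otimes H^0(\Omega)\to H^0(\Omega\otimes L)$ is an isomorphism. Both sides
have dimension $g(p+1)$, so it is enough to find one pair $(L,U)$ for which it is
injective. Take $U=\langle1,s_1,\dots,s_p\rangle$, where $s_i$ has polar divisor
$x+D_i$ and the $D_i$ are general effective divisors of degree $g$. In a relation
$\eta_0+\sum s_i\eta_i=0$ between 1-forms, $\eta_i$ vanishes on $D_i$ for $i\geq1$,
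so all the forms are zero. It follows that $H^1(N)=0$, $V=U^*$ and $K=L^{-1}$.

The maximal rank theorem for general non-special curves \cite{BE} says that
$S^2U\to H^0(L^2)$ is injective or surjective. It is surjective, since
$\binom{p+2}{2}\geq2pg+3-g$. Also $U^*\otimes H^0(L^2)\to H^0(N\otimes L^2)$ is
surjective, because $H^1(L)=0$. The sequence
$$
0\lon G(N)\lon N\otimes S^2U\lon N\otimes L^2\lon0
$$
now gives $H^1(G(N))=0$. Thus every embedding of $X$ with this normal bundle induces
compatible connections on its $(p+1)$-dimensional moduli space.

\end{document}
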